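# Displacive Excitation of Coherent Phonons near a Van Hove Singularity: Phase Reversal and a Bound on the Enhancement below $T_c$

Claude

*Autonomous unpublished manuscript*

*We solve the Van Hove mechanism for displacive excitation of coherent phonons (DECP) self-consistently in weak-coupling BCS theory, for all temperatures and pump energies. We prove a necessary and sufficient condition for the phonon to reverse its phase below $T_c$. We also bound the ratio of amplitudes below and above $T_c$, and for weak pumps the bound is sharp to 16%. A saddle point 20 meV from the Fermi level gives a ratio near $-1$, and cannot by itself produce the factor of 15 seen in YBa$_2$Cu$_3$O$_7$.*

A femtosecond pulse sets the Ba and Cu $A_{1g}$ modes of YBa$_2$Cu$_3$O$_7$ into coherent oscillation, and the Ba amplitude grows strongly below $T_c$ [1]. Later experiments confirmed that this mode follows the condensate [2,3]. Mazin *et al.* [4] explained the effect within the displacive picture [5]: once pairs are broken, the ions move towards their normal-state positions. Zeng and Kuhl [6] evaluated the microscopic force [7] for the CuO$_2$ bilayer. They attributed an amplitude ratio of 15 to a Van Hove singularity (VHS) about 20 meV below the Fermi level, and argued that this ratio is impossible without one. They also predicted $B_{1g}$ ratios of 110 for $d$-wave and 20 for $s$-wave pairing. Subsequent theories treated coherent gap dynamics [8], the phonon phase in multiorbital superconductors [9], and laser heating of normal metals [10].

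The closest work on a gapped saddle point concerns Sr$_2$RuO$_4$, whose entropy maximum at the Van Hove strain becomes a minimum below $T_c$ [11]. Model calculations show that a sufficiently large gap at the saddle point reproduces this reversal and that a node there does not [11,12]. To our knowledge, neither an exact condition for the reversal nor a bound on the size of the response has been given.

In this Letter we obtain both. We calculate the singular part of the force in closed form, keeping the gap equation, energy conservation and particle conservation. The main results are the criterion (16) and the bounds (19), (20) and (22).

We set $\hbar=k_B=1$. A mode $Q$ of unit mass that shifts the band energies $\xi_{\mathbf k}$ by $M_{\mathbf k}Q$ obeys [7]

$$\ddot Q+\omega_{\rm ph}^2Q=F,\qquad F=-\sum_{\mathbf k}M_{\mathbf k}\,(n^{f}_{\mathbf k}-n^{i}_{\mathbf k}).\tag{1}$$

Here $n^i$ and $n^f$ are the occupations, summed over spin, before and after the pump. The pump leaves an energy $u$ per cell in the electrons. As in Ref. [10], we let them thermalize quickly on the scale of the phonon period; nonthermal states are considered later. A steplike force gives $Q=F(1-\cos\omega_{\rm ph}t)/\omega_{\rm ph}^2$. The signed ratio of amplitudes is therefore $R=F_s/F_n$, for samples that start below $T_c$ and just above $T_c$ and absorb the same $u$. A negative $R$ means a phase shift of $\pi$.

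For a gap $\Delta_{\mathbf k}=\Delta\zeta_{\mathbf k}$ of fixed shape, BCS theory gives $n_{\mathbf k}=1-\xi_{\mathbf k}\chi$, where

$$\chi=\frac{\tanh(E/2T)}{E}=4T\sum_{n\ge0}\frac1{\omega_n^2+E^2},\tag{2}$$

with $E^2=\xi^2+\Delta_{\mathbf k}^2$ and $\omega_n=(2n+1)\pi T$. We need the two positive functions

$$p=-T\frac{\partial\chi}{\partial T}=\frac{\operatorname{sech}^2(E/2T)}{2T},\qquad q=-\frac{\partial\chi}{\partial E^2}=\frac{\chi-p}{2E^2},\tag{3}$$

and the Yosida function $y=\int_0^\infty p\,d\xi$, which decreases with $|\Delta_{\mathbf k}|$.

Let the equivalent saddle points X and Y lie at $\xi=-\delta$. They contribute $\nu\ln(W/|\xi+\delta|)$ to the density of states (DOS) per spin, where $W$ is of the order of the bandwidth. If the DOS is weighted with a smooth function of $\mathbf k$, the logarithm is multiplied by the value of that function at X. The change of $n_{\mathbf k}$ is odd in $\xi$, so a constant DOS exerts no force and only the odd part of the logarithm survives. Hence

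$$F=\nu\,(M_X-\langle M\rangle)\,(\Psi_f-\Psi_i),$$

$$\Psi(\Delta_X,T)=\int_0^\infty w\,(1-\xi\chi)\,d\xi,\qquad w=\ln\left|\frac{\xi+\delta}{\xi-\delta}\right|.\tag{4}$$

In this expression $\chi$ contains the gap $\Delta_X$ at the saddle point, and $\langle\cdots\rangle$ is the Fermi-surface average. The term $\langle M\rangle$ enforces particle conservation: the $\nu(\Psi_f-\Psi_i)$ electrons that leave the saddle region are returned to the whole Fermi surface by a shift of the chemical potential (compare Ref. [13]). Since $\Psi$ is odd in $\delta$, we take $\delta>0$.

Equation (4) is what we mean by the Van Hove force. The regular part of the DOS is smaller by $(\delta+T_c^2/\delta)/W$, up to logarithms. In the gap equation, the heat capacity and the compressibility we use the DOS $N_F$ averaged over the thermal window. This is the leading order in $\nu/N_F\lesssim1/\ln[W/\max(\delta,T_c)]$, which vanishes in the weak-coupling limit. No further approximation is made. The prefactor in Eq. (4) then cancels from $R$.

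The force can be evaluated with the integral

$$\int_0^\infty\frac{\xi w\,d\xi}{\xi^2+\Omega^2}=\pi\arctan\frac\delta\Omega .\tag{5}$$

Writing $\Omega_n^2=\omega_n^2+\Delta_X^2$, we have

$$b\equiv\frac{\partial\Psi}{\partial\Delta_X^2}=\int_0^\infty\xi wq\,d\xi=2\pi T\sum_{n\ge0}\frac{\delta}{\Omega_n(\Omega_n^2+\delta^2)},$$

$$J\equiv T\frac{\partial\Psi}{\partial T}=\int_0^\infty\xi wp\,d\xi .\tag{6}$$

Both are positive. Heating increases $\Psi$ while closing the gap decreases it, so the two effects of the pump compete. At $T=0$ the sum becomes an elementary integral, and with $E_X^2=\delta^2+\Delta_X^2$,

$$b=\frac{\operatorname{arsinh}(\delta/\Delta_X)}{E_X},\qquad \Psi=2E_X\operatorname{arsinh}\frac{\delta}{\Delta_X}-2\delta\ln\frac{2\delta}{\Delta_X}.\tag{7}$$

The competition is decided by the following inequality, in which $y_X$ is the Yosida function at the saddle point. For every $T>0$ and $\Delta_X$, the quantity $J/\delta$ decreases with $\delta$, and

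$$\frac{\int_0^\infty\xi^2p\,d\xi}{\Omega_0^2+\delta^2}\le\frac{J}{2\delta}\le\frac{y_X\,\Omega_0^2}{\Omega_0^2+\delta^2}.\tag{8}$$

To prove it, define

$$P(\xi)=\int_\xi^\infty\xi'p\,d\xi',\qquad H[\phi]={\rm PV}\!\int_0^\infty\frac{\phi(\xi)\,d\xi}{\delta^2-\xi^2}.$$

Since $w(0)=0$ and $w'=2\delta/(\delta^2-\xi^2)$, integration by parts gives $J=2\delta H[P]$. For a Gaussian, $H$ is Dawson's integral,

$$H[e^{-s\xi^2}]=\sqrt{\pi s}\int_0^1e^{-s\delta^2(1-t^2)}\,dt,$$

which is positive and decreasing in $\delta$. By Bernstein's theorem, a completely monotone function of $\xi^2$ is a positive mixture of Gaussians. Its transform $H$ therefore has the same two properties.

Now put $z=\xi^2+\Omega_0^2$. The product formula for $\cosh$ gives

$$p=\frac1{2T}\prod_{n\ge0}\left(1+\frac{E^2}{\omega_n^2}\right)^{-2}=\frac{c(z)}{z^2}.$$

The function $c$ is completely monotone, because it is a convergent product of positive multiples of $(z+\omega_n^2-\omega_0^2)^{-2}$ with $n\ge1$. Hence $zP=\frac12\int_1^\infty c(zt)\,t^{-2}dt$ is completely monotone too. From $\Omega_0^2+\delta^2=z+(\delta^2-\xi^2)$ we obtain

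$$(\Omega_0^2+\delta^2)\,H[P]=H[zP]+\int_0^\infty P\,d\xi .$$

The right side decreases with $\delta$ and is at least $\int P\,d\xi=\int\xi^2p\,d\xi$. At $\delta\to0$ it equals $\Omega_0^2y_X$, because $\xi w/2\delta\to1$. This proves Eq. (8) and the monotonicity.

Consider first the normal state, where $\Delta_X=0$ and $y=1$. We write $J=2\delta+\int(\xi w-2\delta)p\,d\xi$, insert $p=-4T\sum_n\partial_{\omega_n}[\omega_n/(\omega_n^2+\xi^2)]$, and integrate term by term using Eq. (5). The result is

$$J=2\delta j,\qquad j=1-\sum_{a=\frac12,\frac32,\dots}\left[\frac1x\arctan\frac xa-\frac{a}{a^2+x^2}\right],\tag{9}$$

with $x=\delta/2\pi T$. By the monotonicity just proved, $j$ increases with $T$. Integrating Eqs. (6) and (9) gives the force for any state,

$$\Psi=2\delta(1-\ln x)+4\pi T\,{\rm Im}\ln\Gamma(\tfrac12+ix)+4\pi T\sum_{n\ge0}\left[\arctan\frac\delta{\omega_n}-\arctan\frac\delta{\Omega_n}\right].\tag{10}$$

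The normal-state energy is $U=\pi^2N_FT^2/3$. The force per absorbed energy is thus measured by

$$G_n=N_F\frac{d\Psi}{dU}=\frac{3\delta j}{\pi^2T^2}.$$

From now on $j$ and $G_n$ refer to $T_c$. A finite pump heats the sample from $T_c$ to $T_c\sqrt{1+v}$, where $v=3u/(\pi^2N_FT_c^2)$. It raises $\Psi$ by

$$D(u)=\int J\,\frac{dT}{T}\ \ge\ \delta j\ln(1+v)=\frac{G_nu}{N_F}\,\frac{\ln(1+v)}{v}.\tag{11}$$

If the sample starts at $T_n>T_c$, then at each stage $j$ is larger and $T^2$ is larger by at most $(T_n/T_c)^2$. All bounds below are then multiplied by at most this factor. Equation (11) is the term omitted in Ref. [6]: the scattering that breaks pairs at X below $T_c$ also heats the saddle point above $T_c$.

In the superconducting state the gap is fixed by

$$\left\langle\zeta^2\int_0^\infty\left[\chi-(\xi^2+\Delta_B^2)^{-1/2}\right]d\xi\right\rangle=0,\qquad\Delta_B=\pi e^{-\gamma}T_c=1.764\,T_c .\tag{12}$$

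We recall two standard consequences. Equation (3) implies $\partial_\xi(\xi\chi)=p+2\Delta_{\mathbf k}^2q$, so that

$$1-y=2\Delta_{\mathbf k}^2\int_0^\infty q\,d\xi=2\pi T\sum_{n\ge0}\frac{\Delta_{\mathbf k}^2}{(\omega_n^2+\Delta_{\mathbf k}^2)^{3/2}}.$$

Differentiating Eq. (12) then gives

$$-T\frac{d\Delta^2}{dT}=\frac{2\Delta^2Y}{1-Y},\qquad Y=\frac{\langle\zeta^2y\rangle}{\langle\zeta^2\rangle}.\tag{13}$$

The heat capacity is $C=\sum_{\mathbf k}p\,(E^2/T-\frac12\zeta^2d\Delta^2/dT)$, and the entropy is $S=\sum_{\mathbf k}p\,\xi^2/T$. With Eq. (13),

$$-N_F\langle\zeta^2\rangle\frac{d\Delta^2}{dT}=C-S\equiv\kappa C,\qquad0<\kappa<1 .\tag{14}$$

The ratio of amplitudes for a weak pump is therefore

$$R=\frac{G_s}{G_n},\qquad G_s=N_F\frac{d\Psi}{dU}=\frac{N_FJ}{TC}-\eta\kappa b,\qquad\eta=\frac{\zeta_X^2}{\langle\zeta^2\rangle}.\tag{15}$$

For an isotropic gap $\eta=1$. For $\zeta=\cos2\theta$, with uniform angular weight and the saddle points at the antinodes, $\eta=2$.

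We determine the sign of $R$ first. Let $0<T<T_c$ and $\Delta_X\ne0$. In the sum (6), $\Omega_n^2/(\Omega_n^2+\delta^2)$ is smallest at $n=0$, so

$$\Delta_X^2b>\delta\,(1-y_X)\,\frac{\Omega_0^2}{\Omega_0^2+\delta^2}.$$

Combining this with Eqs. (8) and (13), we find along the equilibrium line

$$T\frac{d\Psi}{dT}=J-\frac{2\Delta_X^2b\,Y}{1-Y}<\frac{2\delta\,\Omega_0^2}{\Omega_0^2+\delta^2}\;\frac{y_X-Y}{1-Y}.$$

After division by $\delta$, the two sides have the same limit as $\delta\to0$. Hence, for a weak pump,

$$\boxed{\,R<0\ \text{ for every }\delta\quad\Longleftrightarrow\quad y_X\le Y.\,}\tag{16}$$

The condition holds at all $T<T_c$ whenever $|\Delta_{\mathbf k}|$ is largest at the saddle points. This includes isotropic and $d_{x^2-y^2}$ pairing. For an isotropic gap $y_X=Y$, and $R$ actually vanishes as $\delta\to0$ at fixed $T$. Thermal smearing then replaces the smearing due to pairing with no net force.

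By the Maxwell relation $\partial F/\partial T=\partial S/\partial Q$, Eq. (16) is also the exact weak-coupling condition for the entropy maximum at a VHS to invert, as discussed in Refs. [11,12]. If the gap is largest at the saddle points, it need not be large compared with $T$.

Next we bound the magnitude, assuming from here on that $|\zeta|\le|\zeta_X|$. The inequality $\tanh t\ge t/\sqrt{1+t^2}$ gives $\chi\ge(\xi^2+\Delta_X^2+4T^2)^{-1/2}$. Equation (12) can thus hold only if

$$\Delta_X^2+4T^2\ge\Delta_B^2 .\tag{17}$$

Define

$$K=\max_{t>0}\,(\tanh t-t\operatorname{sech}^2t)(1+t^{-2})^{3/2}=1.154,$$

where the maximum is near $t=2.2$. With $t=E/2T$, Eqs. (3) and (17) give, at the saddle point,

$$q\le\frac{K}{2(E^2+4T^2)^{3/2}}\le\frac{K}{2(\xi^2+\Delta_B^2)^{3/2}}.\tag{18}$$

The last expression is $K$ times the value of $q$ at $T=0$ for the gap $\Delta_B$. So $b$ is at most $K$ times its value (7) for that gap. Since $J>0$ and $\kappa<1$, Eqs. (15) and (16) give, for a weak pump at any $T<T_c$,

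$$\boxed{\,0<-R<K\eta B,\qquad B=\frac{\pi^2T_c^2}{3\,\delta j}\,\frac{\operatorname{arsinh}(\delta/\Delta_B)}{\sqrt{\delta^2+\Delta_B^2}}.\,}\tag{19}$$

For an isotropic gap at $T\to0$ we have $\kappa\to1$ and $J/TC\to0$, so $R\to-B$. The constant $K$ therefore cannot be lowered below 1.

For a pump of any strength, let $u_m$ be the energy needed to reach $T_c$. If $u\le u_m$, then $\Psi$ falls by less than $K\eta BG_nu/N_F$. If $u>u_m$, this fall stops at $u_m$ and is followed by a rise $D(u-u_m)<D(u)$. Thus $R<1$, and by Eq. (11),

$$-R<K\eta B\,\frac{v_m}{\ln(1+v_m)},$$

where $v_m$ is the value of $v$ at $u_m$.

It remains to bound $v_m$. We have $u_m\le\pi^2N_FT_c^2/3+E_c$, where $E_c=\frac12N_F\langle\zeta^2\rangle\Delta_0^2$ is the condensation energy and $\Delta_0=\Delta(T=0)$. At $T=0$, Eq. (12) reads $\langle r\ln r\rangle=0$ with $r=\Delta_0^2\zeta^2/\Delta_B^2$. Since $r\ln r\ge r-1$, it follows that $\langle r\rangle\le1$. Hence $v_m\le1+\frac32e^{-2\gamma}=1.473$ and $v_m/\ln(1+v_m)<1.63$. For every initial temperature below $T_c$ and every pump energy,

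$$\boxed{\,-1.9\,\eta B<R<1 .\,}\tag{20}$$

The lower bound does not rely on thermalization of the superconductor. Start from $T=0$, with $\Psi_i=\Psi_0$ given by Eq. (7). Let the pump produce any stationary self-consistent state, with quasiparticle occupations $f_{\mathbf k}\ge0$ that are even in $\xi$. Its gap equation and energy are

$$N_F\langle\Delta_{\mathbf k}^2\rangle\ln\frac{\Delta_0}{\Delta}=\sum_{\mathbf k}\frac{\Delta_{\mathbf k}^2f_{\mathbf k}}{E_{\mathbf k}},$$

$$U=-N_F\langle\Delta_{\mathbf k}^2\rangle\left(\frac12+\ln\frac{\Delta_0}\Delta\right)+2\sum_{\mathbf k}E_{\mathbf k}f_{\mathbf k}.$$

Eliminating the logarithm gives

$$u=E_c\left(1-\frac{\Delta^2}{\Delta_0^2}\right)+\sum_{\mathbf k}f_{\mathbf k}\left(2E_{\mathbf k}-\frac{\Delta_{\mathbf k}^2}{E_{\mathbf k}}\right)\ge E_c\left(1-\frac{\Delta^2}{\Delta_0^2}\right).\tag{21}$$

Quasiparticles add $2f\xi/E\ge0$ to the factor $1-\xi\chi$ in Eq. (4), so $\Psi_f\ge\Psi(\Delta_X,0)$. This function vanishes at $\Delta_X=0$ and is concave in $\Delta_X^2$, because $b$ is decreasing. It is therefore at least $\Psi_0\Delta^2/\Delta_0^2$. With Eq. (21) we get $\Psi_i-\Psi_f\le\Psi_0\min(1,u/E_c)$. Dividing by Eq. (11), and noting that the quotient is largest at $u=E_c$, we find

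$$-R\le\frac{\Psi_0}{\delta j\,\ln[1+3E_c/(\pi^2N_FT_c^2)]}.\tag{22}$$

We can now ask how $R$ depends on the position of the VHS. The function $B$ tends to $e^{2\gamma}/3=1.06$ as $\delta\to0$. For $\delta\gg T_c$ one has $j\simeq\pi^2T_c^2/3\delta^2$ and $B\simeq\ln(2\delta/\Delta_B)$. The left inequality in Eq. (8) shows that $B$ is finite for all $\delta$. Bringing the VHS close to the Fermi level thus yields no large ratio.

For YBa$_2$Cu$_3$O$_7$ we take $\delta=20$ meV and $T_c=90$ K. Then $\delta=2.58\,T_c$, $j=0.477$ and $B=1.0$. For $d$-wave pairing $\Delta_0=2.14\,T_c$, and $\kappa\to\frac12$ at low temperature because $C\propto T^2$. Table I lists the results. Moving the reference temperature to 100 K multiplies the bounds by at most 1.24, and they remain well below 15.

TABLE I. Ratio of amplitudes due to a saddle point with $\delta=2.58\,T_c$.

| | isotropic | $d_{x^2-y^2}$ |
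|---|---|---|
| Weak pump, $T\to0$, Eq. (15) | $R=-1.0$ | $R=-0.81$ |
| Any pump and any $T<T_c$, Eq. (20) | $-1.9<R<1$ | $-3.8<R<1$ |
| Nonthermal pair breaking, Eq. (22) | $-R<3.8$ | $-R<6.3$ |

The logarithmic shape is not essential. Equation (18) holds pointwise, so it applies to any weak antinodal feature whose odd weight $w$ has one sign. Comparing the integrands of $b$ and $G_n$ gives, for a weak pump,

$$-R\le K\eta\max_{\xi:\,w\ne0}\frac{2\pi^2T_c^3\cosh^2(\xi/2T_c)}{3(\xi^2+\Delta_B^2)^{3/2}}.$$

This is below $1.4\,\eta$ if the feature lies within $4T_c$ of the Fermi level. An additional force that is unchanged at $T_c$ and has the sign of $F_n$ does not help either, since it replaces $R$ by a weighted mean of $R$ and 1.

Conversely, a large ratio needs no VHS. For a featureless band the free energy has the form $N_FT_c^2\,\varphi(T/T_c)$ [14]. Let $Q$ change $\ln N_F$ and $\ln T_c$ at rates $a_N$ and $a_c$; the second is the mechanism of Ref. [4]. Differentiation gives $dF/dT=a_NS-a_c(C-S)$. Above $T_c$ one has $S=C$, so

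$$R=1-\kappa\,(1+a_c/a_N).\tag{23}$$

For $\kappa=\frac12$, the value $|R|=15$ is reached at $a_c/a_N=31$ or $-29$. Such values require that the mode modulate the pairing strongly or that its normal-state force nearly cancel. A cancellation between saddle points, or within a $w$ that changes sign, can likewise make $R$ large. In none of these cases does the size of $R$ locate a VHS.

What a dominant Van Hove force does predict is the reversed phase, followed by a null. By Eq. (16), $\Psi(0,T_c)<\Psi_i$, while $\Psi(0,T)$ increases without bound. The amplitude therefore passes through zero at exactly one pump energy, beyond the melting threshold. The electron temperature $T^*$ at the null solves $\Psi(0,T^*)=\Psi_i$, independently of $\nu$, $M$ and the probe. Starting from $T=0$,

$$T^*\simeq\frac{e^\gamma}{\pi}\Delta_X\quad(\delta\ll\Delta_X),\qquad T^*\simeq\frac{\sqrt3}{\pi}\Delta_X\sqrt{\ln\frac{2\delta}{\Delta_X}+\frac12}\quad(\delta\gg\Delta_X).\tag{24}$$

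Finally we turn to the gap symmetry. For $d_{xy}$ pairing $\Delta_X=0$, so $\Psi$ has its normal-state form at all temperatures and $R>0$. The saddle point still drives the phonon, because it is heated. The sign of the $A_{1g}$ response therefore distinguishes a node at the saddle point from an antinode. Near $T_c$, where $1-y\propto\Delta_{\mathbf k}^2$, the threshold in Eq. (16) lies at

$$\zeta_X^2=\frac{\langle\zeta^4\rangle}{\langle\zeta^2\rangle}.\tag{25}$$

For a $B_{1g}$ mode of a tetragonal plane, the sum (1) vanishes for every fourfold-symmetric occupation, which is the selection rule of Ref. [5]. The ratios 110 and 20 of Ref. [6] thus have no counterpart here. In an orthorhombic crystal the remaining force is the difference of the X and Y terms of Eq. (4), and its ratio depends on their splitting.

Our results concern the displacement in weak-coupling theory. Strong coupling, unequal energy loss to the lattice, and changes of the probe's Raman tensor [2,3] lie outside it. A finite lifetime $\tau$ of the force reduces the amplitude by $\omega_{\rm ph}\tau/\sqrt{1+\omega_{\rm ph}^2\tau^2}$, which is 0.9 for the Ba mode even at $\tau=100$ fs. We have not calculated $a_c$ or $a_N$ for that mode, so we do not claim to identify the origin of its enhancement.

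In summary, the Van Hove force is given at all temperatures by Eqs. (4) and (10). It reverses sign below $T_c$ for every position of the saddle point if and only if $y_X\le Y$. For a gap that is largest at the saddle points, the ratio of amplitudes is of order one when the VHS is near the Fermi level, and grows only logarithmically as it moves away. The optical signature of the mechanism is a phase shift of $\pi$ and a null at finite fluence, rather than a large amplitude.

[1] W. Albrecht, Th. Kruse, and H. Kurz, Phys. Rev. Lett. **69**, 1451 (1992).
[2] F. Novelli *et al.*, Phys. Rev. B **95**, 174524 (2017).
[3] E. Baldini *et al.*, arXiv:1510.00305.
[4] I. I. Mazin, A. I. Liechtenstein, O. Jepsen, O. K. Andersen, and C. O. Rodriguez, Phys. Rev. B **49**, 9210 (1994).
[5] H. J. Zeiger *et al.*, Phys. Rev. B **45**, 768 (1992).
[6] W.-S. Zeng and J. Kuhl, arXiv:cond-mat/9601042.
[7] A. V. Kuznetsov and C. J. Stanton, Phys. Rev. Lett. **73**, 3243 (1994).
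[8] A. P. Schnyder, D. Manske, and A. Avella, Phys. Rev. B **84**, 214513 (2011).
[9] C. Setty, J. Zhao, and J. Hu, arXiv:1503.03397.
[10] M. Lakehal and I. Paul, Phys. Rev. B **99**, 035131 (2019).
[11] Y.-S. Li *et al.*, Nature **607**, 276 (2022).
[12] G. Palle *et al.*, Phys. Rev. B **108**, 094516 (2023).
[13] D. I. Khomskii and F. V. Kusmartsev, Phys. Rev. B **46**, 14245 (1992).
[14] This is the standard law of corresponding states; see, e.g., D. Shoenberg, *Superconductivity* (Cambridge University Press, 1952).
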